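\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage[margin=28mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\newcommand{\pd}{\operatorname{pd}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Soc}{\operatorname{Soc}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\op}{\mathrm{op}}
\title[The socle of the last injective term]
{A short proof that the last injective term over a Gorenstein ring has an essential socle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $R$ be a Gorenstein ring of self-injective dimension $n$. Huang and Zhao recently
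showed that the minimal injective resolution of $_RR$, and more generally of any left
$R$-module of injective dimension $n$, ends in a module with an essential socle.
This settled a question of Iwanaga and Sato. We give a short proof that treats all
such modules at once, by dualizing one direct limit of Ext groups.
The proof does not use the finiteness of the left self-injective dimension of $R$.
\end{abstract}
\maketitle

\section{Introduction}

Given a ring $R$ and a left $R$-module $M$, let
$$0\to M\to E^0(M)\to E^1(M)\to\cdots\to E^i(M)\to\cdots$$
be a minimal injective resolution. Minimality means that the kernel of each
differential $E^i(M)\to E^{i+1}(M)$ is essential in $E^i(M)$.
We call $R$ \emph{Gorenstein} when it is Noetherian on both sides and both $_RR$ and
$R_R$ have finite injective dimension.

For a commutative Gorenstein ring of self-injective dimension $n$, Bass \cite{B}
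identified $E^i(R)$ with the direct sum of the modules $E^0(R/P)$, where $P$ runs over
the primes of height $i$. The primes of height $n$ are maximal, so $E^n(R)$ is an
essential extension of a semisimple module. Iwanaga and Sato asked how much of this
survives without commutativity.

\begin{question}[{\cite[p.~62]{IS}}]\label{question}
Suppose that $R$ is Gorenstein and that both of its self-injective dimensions equal $n$.
Must $E^n(R)$ contain a simple module? Must every non-zero submodule of $E^n(R)$
contain one?
\end{question}

The first part was initially settled in the following cases:
\begin{enumerate}
\item $n\leq 2$, by Hoshino \cite[Theorem~4.5]{Ho};
\item Auslander--Gorenstein rings, by Fuller and Iwanaga \cite[Proposition~1.1]{FI};
\item rings of finite global dimension and fully bounded rings, by Iwanaga and Sato
\cite[Proposition~8]{IS};
\item Auslander $(n-2)$-Gorenstein rings, by Huang and Wang \cite[Corollary~3.2]{HW}.
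\end{enumerate}
Over Auslander--Gorenstein rings, the second part was proved in \cite[Theorem~6]{IS}
and extended to all modules of injective dimension $n$ in \cite[Theorem~2]{IM}.
Related results for Noetherian algebras and for Gorenstein modules appear in \cite{GN}
and \cite{SZH}. Huang and Zhao \cite[Theorem~1.2]{HZ} have now answered both parts in
general, by proving assertions (1) and (2) below. The purpose of this note is to give
a simpler proof, which also needs fewer hypotheses.

\begin{theorem}[Theorem~\ref{thm-main}]\label{thm-intro}
Let $R$ be a left and right Noetherian ring of right self-injective dimension at
most $n$. If a left $R$-module $M$ has injective dimension at most $n$, then the socle
of $E^n(M)$ is essential. In particular, when $R$ is Gorenstein with both
self-injective dimensions equal to $n$,
\begin{enumerate}
\item the socle of $E^n(R)$ is essential;
\item the socle of $E^n(M)$ is essential for every left $R$-module $M$ of injective
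dimension $n$.
\end{enumerate}
\end{theorem}

The one-sided hypothesis is strictly weaker than the Gorenstein condition, according
to a recent preprint of Shaul \cite{Sh}.

The proof in \cite{HZ} begins with $M=R$ and a finitely generated submodule
$W\neq 0$ of $E^n(R)$. The maximum condition in $\Ext^n_R(W,R)$ is used to shrink $W$
until $\Ext^n_R(-,R)$ is constant on its non-zero submodules. This information is
transferred to $\Tor_n^R(Q,-)$, for an injective cogenerator $Q$, and combined with a
formula for the top Tor of an intersection. Assertion (2) is then deduced from (1) by
means of the Matlis decomposition and a theorem of Iwanaga and Miyachi
\cite[Theorem~1]{IM}.

We need neither the shrinking of $W$ nor the reduction from $M$ to $R$. The inclusion
$W\subseteq E^n(M)$ defines one class in $\Ext^n_R(W,M)$, and this class stays
non-zero on every essential submodule $U$ of $W$. Hence
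$\varinjlim_U\Ext^n_R(U,M)\neq 0$. The character group of this limit embeds in a
direct sum of copies of the socle of $W$, and that is the whole proof.

Two ideas are taken from \cite{HZ}. One is that minimality forces $\Ext^n$ to be
non-zero on submodules of the last term. The other is that a top Tor group lies in a
tensor product with a projective module, where intersections can be computed
coordinatewise. An older use of the top Tor to find simple modules, over rings of
finite global dimension, is due to Bhatwadekar \cite{Bh}. Direct limits over essential
submodules come from the spectral category of Gabriel and Oberst \cite{GO}, and Kanda
\cite{K} used such limits of Ext groups to compute Bass numbers. Of the literature, our
proof uses only standard homological algebra, including the two textbook formulas
\eqref{eq-socle} and \eqref{eq-dual}.

\section{Preliminaries}

Rings have an identity, modules are unital, and right $R$-modules are regarded as
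modules over $R^{\op}$. We fix an integer $n\geq 0$, and write $\pd$ and $\id$ for
projective and injective dimension. The direct sum of copies of $X$ indexed by a set
$J$ is denoted by $X^{(J)}$. The socle of a module $W$, that is, the sum of its simple
submodules, satisfies
\begin{equation}\label{eq-socle}
\Soc(W)=\bigcap\,\{U\mid U\text{ is an essential submodule of }W\};
\end{equation}
see \cite[Proposition~9.7]{AF}.

Put $X^+:=\Hom_{\mathbb Z}(X,\mathbb Q/\mathbb Z)$. The functor $(-)^+$ is exact,
takes non-zero groups to non-zero groups, and turns direct limits into inverse limits.
If $R$ is left Noetherian and $M$ is any left $R$-module, there are isomorphisms
\begin{equation}\label{eq-dual}
\Ext^i_R(U,M)^+\cong\Tor_i^R(M^+,U)\qquad(i\geq 0),
\end{equation}
natural in the finitely generated left $R$-module $U$ \cite[Theorem~3.2.13]{EJ}.
They come from $\Hom_R(Q_\bullet,M)^+\cong M^+\otimes_RQ_\bullet$, where $Q_\bullet$
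resolves $U$ by finitely generated projective modules.

For Gorenstein rings the first lemma follows from Iwanaga's comparison of
homological dimensions \cite{Iw}. We include the standard argument.

\begin{lemma}\label{lem-pd}
Let $R$ be left and right Noetherian with $\id_{R^{\op}}R\leq n$, and let $M$ be a left
$R$-module with $\id_RM\leq n$. Then $\pd_{R^{\op}}M^+\leq n$.
\end{lemma}

\begin{proof}
By \eqref{eq-dual}, $\Tor_{n+1}^R(M^+,-)$ vanishes on finitely generated modules.
So the $n$-th syzygy $C$ in a projective resolution of $M^+$ is flat (here $C=M^+$
if $n=0$). Take an exact sequence
$$0\to F\to P\to C\to 0$$
with $P$ projective; then $F$ is flat too. Any finitely generated right $R$-module $X$
has a resolution by finitely generated projective modules, and computing with it gives
$$\Ext^{n+1}_{R^{\op}}(X,F)\cong F\otimes_R\Ext^{n+1}_{R^{\op}}(X,R)=0.$$
Thus $\id_{R^{\op}}F\leq n$ by Baer's criterion, and
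$\Ext^1_{R^{\op}}(C,F)\cong\Ext^{n+1}_{R^{\op}}(M^+,F)=0$.
The sequence therefore splits, and $C$ is projective.
\end{proof}

Let $\id_RM\leq n$, and let $d:E^{n-1}(M)\to E^n(M)$ be the differential, with
$E^{-1}(M):=0$. Since $E^{n+1}(M)=0$, the group $\Ext^n_R(U,M)$ is the cokernel of
$\Hom_R(U,d)$. For a submodule $U$ of $E^n(M)$, let
$$\xi_U\in\Ext^n_R(U,M)$$
be the class of the inclusion $U\hookrightarrow E^n(M)$. Clearly $\xi_U$ restricts to
$\xi_V$ whenever $V\subseteq U$. The next lemma is the observation behind
\cite[Lemma~2.3]{HZ}.

\begin{lemma}\label{lem-class}
If $\id_RM\leq n$ and $0\neq U\subseteq E^n(M)$, then $\xi_U\neq 0$.
\end{lemma}

\begin{proof}
If $\xi_U=0$, the inclusion of $U$ equals $df$ for some $f:U\to E^{n-1}(M)$.
Then $f(U)\cap\Ker d=0$. As $\Ker d$ is essential in $E^{n-1}(M)$, we get $f=0$, and so
$U=0$.
\end{proof}

\section{Main results}

The argument itself requires no chain condition on right ideals.

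\begin{theorem}\label{thm-general}
Let $R$ be left Noetherian, and let $M$ be a left $R$-module with $\id_RM\leq n$ and
$\pd_{R^{\op}}M^+\leq n$. Then the socle of $E^n(M)$ is essential.
\end{theorem}

\begin{proof}
It suffices to show that $\Soc(W)\neq 0$ for every non-zero finitely generated
submodule $W$ of $E^n(M)$. Let $U$ range over the essential submodules of $W$. They are
non-zero and finitely generated, and they form a directed set under reverse inclusion.
By Lemma~\ref{lem-class}, the class $\xi_W$ restricts to a non-zero class on every $U$.
Hence it has non-zero image in
$$L:=\varinjlim_U\Ext^n_R(U,M),$$
and $L\neq 0$.

Fix a projective resolution $0\to P_n\to\cdots\to P_0\to M^+\to 0$, and write $P_n$ as
a direct summand of a free right module $R^{(J)}$. There is no term in degree $n+1$, so
$\Tor_n^R(M^+,U)$ is the group of $n$-cycles of $P_\bullet\otimes_RU$. Together with
\eqref{eq-dual}, this gives monomorphisms
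$$\Ext^n_R(U,M)^+\cong\Tor_n^R(M^+,U)\subseteq P_n\otimes_RU
\hookrightarrow R^{(J)}\otimes_RU\cong U^{(J)},$$
natural in $U$. Inverse limits preserve monomorphisms, and the inverse limit of the
subgroups $U^{(J)}$ of $W^{(J)}$ is their intersection. Therefore
$$0\neq L^+\cong\varprojlim_U\Ext^n_R(U,M)^+\hookrightarrow\bigcap_UU^{(J)}
=\Bigl(\bigcap_UU\Bigr)^{(J)}=\Soc(W)^{(J)},$$
where the last equality is \eqref{eq-socle}. Thus $\Soc(W)\neq 0$.
\end{proof}

The result stated in the introduction follows at once.

\begin{theorem}\label{thm-main}
Let $R$ be left and right Noetherian with $\id_{R^{\op}}R\leq n$. Then the socle of
$E^n(M)$ is essential for every left $R$-module $M$ with $\id_RM\leq n$. In particular,
if $R$ is Gorenstein with $\id_RR=\id_{R^{\op}}R=n$, this holds for $M=R$ and for every
left $R$-module $M$ with $\id_RM=n$.
\end{theorem}

\begin{proof}
Lemma~\ref{lem-pd} gives $\pd_{R^{\op}}M^+\leq n$, so Theorem~\ref{thm-general} applies.
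\end{proof}

\end{document}
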